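\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\ov}{ov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Epidemic threshold among random walks]{Sharp low-density behavior of the epidemic threshold for an infection carried by random walks}
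\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kesten--Sidoravicius model of an infection with recovery among independent random walks on \(\Z^d\), with emphasis on the critical dimension \(d=2\). As the density \(\mu\) tends to zero, we show that the critical recovery rate is asymptotic to \(2\pi\mu/\log(1/\mu)\) in the plane, and to an explicit multiple of \(\mu\) when \(d\geq3\). We also find the limit of the survival probability. Survival is proved by a percolation construction in which every block has bounded space-time capacity. Extinction follows from an estimate on reinfections and a renormalization that requires no sprinkling.
\end{abstract}

\maketitle

\section{Introduction and main results}

An epidemic carried by moving particles spreads in a conserved medium: a crowded region stays crowded for a long time. The simplest model of this kind is known in physics as the diffusive epidemic process \cite{KSS89,WOH98}. Its rigorous study began with the work of Kesten and Sidoravicius \cite{KS05,KS06,KS08}. Later contributions deal with local survival \cite{BS23}, unequal speeds \cite{DS21} and permanent immunity \cite{DS22,GL20}.

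This article is about the location of the epidemic threshold. Its existence has been known since \cite{KS06}, but to our knowledge no asymptotic formula for it has been published. We determine it at low density, with the exact constant, in every dimension \(d\geq2\). In the plane the answer contains a logarithmic correction.

\subsection{Definition of the model}

A \emph{particle} \(w\) consists of a c\`adl\`ag trajectory \((w(t))_{t\in\R}\) in \(\Z^d\) and of a discrete set of times, its \emph{recovery marks}. Under \(\bP_x\), the trajectory is a two-sided simple random walk of jump rate \(1\) with \(w(0)=x\), and the marks form an independent Poisson process of rate \(\lambda>0\). We write \(p_t(x)\) for the transition kernel of the walk.

The measure \(\nu=\sum_x\bP_x\) is invariant under translations of space and time, and under time reversal. The population is a Poisson process \(\Pi\) of particles with intensity \(\mu\nu\), where \(\mu>0\) is the density. We add one particle of law \(\bP_0\), which is infected at time \(0\).

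An \emph{infection path} is given by particles \(w_0,\dots,w_m\) and times \(t_0\leq\dots\leq t_{m+1}\) such that
\[
w_i \text{ has no mark in }(t_i,t_{i+1}]\quad(0\leq i\leq m),\qquad w_{i-1}(t_i)=w_i(t_i)\quad(1\leq i\leq m)\,.
\]
Its \emph{trace} is the space-time curve that follows \(w_i\) during \([t_i,t_{i+1}]\). A particle is infected at time \(t\) if an infection path leads to it, at time \(t\), from the added particle at time \(0\). We call this the \emph{contact rule}.

Under the more restrictive \emph{jump rule}, one of \(w_{i-1},w_i\) must also jump at time \(t_i\). A particle that recovers next to an infected one on the same site is then not reinfected at once. Both conventions occur in the literature. Our results hold for both, and hence for any rule in between.

\subsection{Survival and phase transition}

Let \(\theta(\mu,\lambda)\) be the probability that infected particles exist at all times \(t\geq0\). Adding particles or erasing marks only creates infection paths, so \(\theta\) is non-decreasing in \(\mu\) and non-increasing in \(\lambda\). The threshold is described by either of the quantities
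\[
\lambda_c(\mu):=\sup\{\lambda:\theta(\mu,\lambda)>0\}\,,\qquad \mu_c(\lambda):=\inf\{\mu:\theta(\mu,\lambda)>0\}\,.
\]
We recall the following results for context. They are not used below.

\begin{theoremalpha}\label{thm:known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item When transmission occurs only at jumps, \(0<\lambda_c(\mu)<\infty\) for every \(\mu>0\), see \cite{KS06}.
\item Under the contact rule, the infection survives and visits the origin infinitely often with positive probability if \(\lambda\) is small. Moreover \(\lambda_c(\mu)=\infty\) if \(\mu\) is large. See \cite{BS23}.
\end{enumerate}
\end{theoremalpha}

Asymptotic critical values are known for related systems. Examples are the long-range contact process \cite{BDS89,DP99} and the contact process on a fast interchange process \cite{HUVV}. In these models a large parameter is built into the interaction or the motion. Here contacts are on-site and transmission is certain, so the branching behavior has to come from the geometry of the walks.

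\subsection{Main result}

For \(d\geq3\), let \(\gamma_d\) be the probability that the simple random walk never returns to its starting point.

\begin{theorem}\label{thm:main}
In dimension \(d=2\),
\[
\lambda_c(\mu)\sim\frac{2\pi\mu}{\log(1/\mu)}\quad\text{as }\mu\downarrow0\,,\qquad
\mu_c(\lambda)\sim\frac{\lambda}{2\pi}\log\frac1\lambda\quad\text{as }\lambda\downarrow0\,.
\]
In dimension \(d\geq3\), one has \(\lambda_c(\mu)\sim2\gamma_d\,\mu\) and \(\mu_c(\lambda)\sim\lambda/(2\gamma_d)\) in the same limits.
\end{theorem}

\subsection{Reproduction number and survival probability}

The difference of two independent walks is a walk of rate \(2\). Let \(\cR\) be its range up to an independent exponential time of rate \(\lambda\). Decomposing the Green function at the first visit of each site gives
\[
\bE|\cR|=\frac1{\lambda g_\lambda}\,,\qquad\text{where}\quad g_\lambda:=\int_0^\infty\e^{-\lambda t}p_{2t}(0)\dd t\,.
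\]
As \(\lambda\downarrow0\), we have
\begin{equation}\label{eq:g}
g_\lambda\sim\frac1{2\pi}\log\frac1\lambda\quad(d=2)\,,\qquad g_\lambda\to\frac1{2\gamma_d}\quad(d\geq3)\,.
\end{equation}
An infected particle meets on average \(R:=\mu/(\lambda g_\lambda)\) distinct particles before its next mark. Theorem~\ref{thm:main} says that the critical value of this reproduction number tends to \(1\). It follows from a more precise statement.

\begin{theorem}\label{thm:R}
Let \(d\geq2\), fix \(R>0\), and set \(\mu=R\lambda g_\lambda\).
\begin{enumerate}[label=(\roman*)]
\item If \(R<1\), then \(\theta(\mu,\lambda)=0\) for all sufficiently small \(\lambda\).
\item As \(\lambda\downarrow0\), \(\theta(\mu,\lambda)\) converges to \(\max(1-1/R,0)\).
\end{enumerate}
\end{theorem}

\begin{remark}
The relevant large parameter is the mean number \(N:=\mu\lambda^{-d/2}\) of particles in the region crossed during one infectious period. For fixed \(R\) it grows like a power of \(1/\lambda\) if \(d\geq3\), and only like \(\log(1/\lambda)\) if \(d=2\). It stays bounded if \(d=1\), a case that we do not treat. We also do not treat unequal jump rates for healthy and infected particles.
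\end{remark}

A formal computation of pair correlations suggests the next term in the plane. We do not prove it.
\begin{description}
\item[Conjecture] If \(d=2\), then \(\mu_c(\lambda)=\frac{\lambda}{2\pi}\big(\log\frac1\lambda+\log\log\frac1\lambda+O(1)\big)\) as \(\lambda\downarrow0\).
\end{description}

\subsection{Organization of the paper and outline of the proof}

For a bounded number of generations, the infection is close to a branching Brownian motion. The work lies in passing to infinite times.

Survival is proved in Section~\ref{sec:survival}, by a comparison with oriented percolation in the style of \cite{BDS89}. The blocks are not independent, since they all draw on the same walkers. We measure what a block takes from the population by a space-time capacity, and we cap this quantity in every block. Placing a potential-theoretic bound in the definition of an open block is a technique used by Berger and Nakajima \cite{BN26} for planar polymers, where the quantity is a logarithmic energy. Here the cap makes the influence of the entire past on a new block of order \(1/N\).

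Extinction is proved in Section~\ref{sec:extinction}. The difficulty is that recovered particles remain nearby and can be infected again. We proceed in three steps:
\begin{enumerate}[label=(\roman*)]
\item Until the first reinfection, the process is an SIR epidemic, which is dominated by a branching process.
\item A reinfection has polynomially small probability in \(N\). By restarting after each one, we show that a single infection travels far with probability smaller than any power of \(N\).
\item A multi-scale renormalization, of the type used in \cite{Szn10}, turns this into almost sure extinction.
\end{enumerate}

Three estimates are postponed to Section~\ref{sec:estimates}. The theorems are deduced in Section~\ref{sec:end}.

\section{Survival above the threshold}\label{sec:survival}

\subsection{Notation and conventions}

From now on \(d\geq2\) and \(R>0\) are fixed, \(\mu=R\lambda g_\lambda\), and \(\lambda\) is small. We set
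\[
\tau:=1/\lambda\,,\qquad N=\mu\tau^{d/2}\,,\qquad \|(x,t)\|:=\max\big(|x|/\sqrt\tau,\,|t|/\tau\big)\,.
\]
By \eqref{eq:g}, \(N\asymp\log\tau\) if \(d=2\) and \(N\asymp\tau^{d/2-1}\) if \(d\geq3\). \emph{Rescaling} means dividing space by \(\sqrt\tau\) and time by \(\tau\). Constants \(c,C\) never depend on \(\lambda\).

We use the standard bounds
\begin{equation}\label{eq:hk}
p_t(x)\leq C(1+t)^{-d/2}\e^{-c|x|/\sqrt{1+t}}\,,\qquad
\bP_0\Big(\sup_{0\leq s\leq t}|w(s)|\geq y\Big)\leq C\e^{-cy/\sqrt{1+t}}\,.
\end{equation}
The first one implies
\begin{equation}\label{eq:hk2}
p_t(x)\leq C\max(t,|x|^2)^{-d/2}\,,\qquad p_t(x)\leq C(1+t)|x|^{-d-2}\,.
\end{equation}

We also use the Mecke formula \cite{LP17} and the strong Markov property of Poisson processes \cite{Zuy06}, the latter in the following form. Inspect disjoint sets of particles one after another, each set being chosen in terms of the points already seen. Given the past, the points of \(\Pi\) outside the inspected sets form a Poisson process, with intensity \(\mu\nu\) restricted to the complement. The same holds if an increasing family of sets is inspected up to its first point, or up to a time determined by what has been seen. Thus \(\Pi\) can be built by filling each new set with the points of a Poisson process that has not yet been inspected there.

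\subsection{Capacity and the branching approximation}

A \emph{path} is a c\`adl\`ag function \(\gamma\) with values in \(\Z^d\) and finitely many jumps, defined on a finite union of bounded intervals \([s,t)\). Let \(H(\gamma)\) be the set of particles \(w\) such that \(w(u)=\gamma(u)\) for some \(u\). We define the \emph{capacity} and the \emph{overlap} by
\[
\cp(\gamma):=\mu\nu(H(\gamma))\,,\qquad \ov(\gamma,\gamma'):=\mu\nu\big(H(\gamma)\cap H(\gamma')\big)\,.
\]
The following inequality is proved in Section~\ref{sec:estimates}.

\begin{lemma}\label{lem:overlap}
For any two paths,
\[
\ov(\gamma,\gamma')\leq\frac2\mu\,\cp(\gamma)\cp(\gamma')\,\sup_{u,u'}p_{|u-u'|}\big(\gamma(u)-\gamma'(u')\big)\,.
\]
\end{lemma}

As in \cite{DGRS12}, summing over starting points shows that \(\cp(\gamma)/\mu\) is the expected size of the range of \(\gamma-w\), where \(w\) has law \(\bP_0\). By \cite{DE51}, the size of the range of an \(n\)-step walk is asymptotic in \(L^1\) to \(\pi n/\log n\) if \(d=2\), and to \(\gamma_dn\) if \(d\geq3\). Hence, if \(\gamma\) is itself a random walk, then for each \(t>0\)
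\begin{equation}\label{eq:lln}
\cp\big(\gamma|_{[0,t\tau)}\big)\longrightarrow Rt\qquad\text{in probability, as }\lambda\downarrow0\,.
\end{equation}
By monotonicity in \(t\), the convergence is locally uniform.

We now define a branching process \(\cB\), started from finitely many particles called \emph{seeds}. Each individual \(v\) is a particle with a birth time. Its \emph{infectious path} \(\gamma_v\) is its trajectory from its birth until its next mark. It receives its own independent copy \(\Pi_v\) of \(\Pi\). Its children are the points of \(\Pi_v\) in \(H(\gamma_v)\), each born at its first meeting with \(\gamma_v\).

By the strong Markov property, children evolve after birth as independent marked walks. The genealogy is therefore a Galton--Watson forest. Given \(\gamma_v\), the number \(\xi\) of children of \(v\) is Poisson with mean \(\cp(\gamma_v)\).

Ordering the visits to \(k\) sites gives \(\bE|\cR|^k\leq k!(\bE|\cR|)^k\). By Jensen's inequality, \(\EE[\cp(\gamma_v)^k]\leq k!R^k\), so that
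\begin{equation}\label{eq:gf}
\EE[z^\xi]\leq\frac1{1-(z-1)R}\qquad\text{for }1\leq z<1+1/R\,.
\end{equation}

\begin{lemma}\label{lem:bbm}
Fix \(S>0\). Start \(\cB\) at time \(0\) from a fixed number of seeds whose rescaled positions converge, and stop it at time \(S\tau\). As \(\lambda\downarrow0\):
\begin{enumerate}[label=(\roman*)]
\item the rescaled process converges in law to a branching Brownian motion with birth rate \(R\) and death rate \(1\), and \(\sum_v\cp(\gamma_v)\) is tight;
\item \(\sum_{u\neq v}\ov(\gamma_u,\gamma_v)\) tends to \(0\) in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Given \(\gamma_v\), the birth times of the children of \(v\) form a Poisson process. Its cumulative intensity is the capacity of the initial segments of \(\gamma_v\). So (i) follows from \eqref{eq:lln} and Donsker's theorem, one individual at a time, since the limit has finitely many individuals.

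For (ii) it is enough to consider one pair \(u\neq v\). Fix \(\eta\in(0,1)\) and cut \(\gamma_v\) into pieces of duration \(\eta\tau\). Call a piece \emph{near} if its graph comes within \(\|\cdot\|\)-distance \(\eta\) of the graph of \(\gamma_u\). Apply Lemma~\ref{lem:overlap} and \eqref{eq:hk2} to the union of the other pieces. This gives
\[
\ov(\gamma_u,\gamma_v)\leq\sum_{\text{near pieces }\gamma}\cp(\gamma)+\frac{C}{\eta^dN}\cp(\gamma_u)\cp(\gamma_v)\,.
\]
The last term tends to \(0\) in probability. By \eqref{eq:lln}, the sum is asymptotically at most \(R\eta\) times the number of pieces of the limiting path of \(v\) that come within \(2\eta\) of the limiting graph of \(u\). As \(\eta\downarrow0\), this bound tends to \(R\) times the Lebesgue measure of the set of times at which the two Brownian particles coincide. That measure is zero.
\end{proof}

\subsection{The percolation construction}\label{sec:perco}

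Assume that \(R>1\) and fix \(\delta\in(0,1)\). We first choose constants \(a,S,K,B\), in this order.

Modify the limiting branching Brownian motion as follows. During \([0,S]\), particles are killed when they leave the ball of radius \(a\) around the origin. During \([S,S+1]\), they move and die but do not reproduce. The two \emph{targets} are the open unit balls centered at \(3a(e_1\pm e_2)\).

Take \(a\geq2\) so large that a Brownian particle started in the unit ball stays in the ball of radius \(a\) until time \(S\) with probability at least \(c\,\e^{-(R-1)S/2}\), for all \(S\). From one seed in the unit ball, the mean number of particles in each target at time \(S+1\) is then at least \(c(a)\e^{(R-1)S/2}\). Fix \(S\) so that this is at least \(2\).

The variance of that number is bounded uniformly in the position of the seed. By Chebyshev's inequality we can fix \(K\) such that, from any \(K\) seeds in the unit ball, both targets receive at least \(K\) particles with probability at least \(1-\delta/4\). Finally, Lemma~\ref{lem:bbm}(i) provides \(B\) such that, for \(K\) seeds and small \(\lambda\), one has \(\sum_v\cp(\gamma_v)\leq B\) up to time \(S\tau\) with probability at least \(1-\delta/4\).

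Given \(z\in\Z^d\) and a time \(t_0\), the \emph{blocks} are the pairs \((n,x)\in\Z^2\) with \(|x|\leq n\) and \(n+x\) even. We attach to them the centers and times
\[
z_{n,x}:=z+\lceil3a\sqrt\tau\rceil(ne_1+xe_2)\,,\qquad t_n:=t_0+n(S+1)\tau\,.
\]
A block is \emph{active} if it has been given \(K\) seeds. These are distinct particles, infected at time \(t_n\), within distance \(\sqrt\tau\) of \(z_{n,x}\).

We treat the active blocks by increasing \(n\), and by increasing \(x\) for each \(n\). The process \(\Pi\) is built along the way. In the block \((n,x)\), run \(\cB\) from the seeds, with new independent processes \(\Pi_v\). Cut each \(\gamma_v\) when it leaves the ball of radius \(a\sqrt\tau\) around \(z_{n,x}\), or at time \(t_n+S\tau\). Treat the individuals \(v\) in breadth-first order, and let \(\cH\) denote the union of the sets \(H(\gamma)\) over all paths treated before \(\gamma_v\), in this block or earlier.
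\begin{itemize}
\item If \(\gamma_v\) would bring the total capacity of the paths treated in this block above \(B\), stop.
\item Otherwise, define \(\Pi\) on \(H(\gamma_v)\setminus\cH\) to be the restriction of \(\Pi_v\).
\item If some child of \(v\) lies in \(\cH\), or is born at the initial time of \(\gamma_v\), call the block \emph{spoiled} and stop.
\end{itemize}

If we never stop, then the individuals of the block are distinct particles of the population. They are infected along their paths, even under the jump rule.

Call \(v\) \emph{successful} for \((n+1,y)\) if \(\gamma_v\) lasts until time \(t_n+S\tau\), if \(v\) has no mark from then until \(t_{n+1}\), and if it is then within distance \(\sqrt\tau\) of \(z_{n+1,y}\). The block is \emph{open} if we never stop and there are at least \(K\) successful individuals for each of \((n+1,x\pm1)\). A block with an open predecessor is made active, and takes its seeds from one such predecessor by a fixed rule.

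The treatment of blocks with first coordinate at most \(n\) depends only on trajectories and marks up to time \(t_{n+1}\). So the seeds of the next row evolve afterwards as independent marked walks. Seeds of different blocks in a row are distinct, since they lie in disjoint balls.

\begin{proposition}\label{prop:open}
Fix \(B_0>0\). Assume that the paths treated before the block \((0,0)\) have total capacity at most \(B_0\) and end by time \(t_0-\tau\). If \(\lambda\) is small enough, then each active block is open with probability at least \(1-\delta\), conditionally on everything used before its treatment.
\end{proposition}

\begin{proof}
By compactness, it suffices to argue along sequences for which the rescaled seeds converge. By Lemma~\ref{lem:bbm}(i) and the choice of \(K\) and \(B\), there are enough successful individuals and the total capacity is at most \(B\), with probability at least \(1-\delta/2-o(1)\). It remains to bound the probability of spoiling.

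Before \(\Pi_v\) is inspected, the conditional probability that \(v\) spoils the block is at most
\[
\beta_v:=\mu+\sum_{\gamma\text{ treated before }\gamma_v}\ov(\gamma,\gamma_v)\,.
\]
The probability of spoiling is thus at most \(\eta+\PP(\sum_v\beta_v>\eta)\) for every \(\eta>0\), where the sum runs over the treated individuals. We claim that this sum tends to \(0\) in probability, uniformly in the past.

The terms \(\mu\) and the overlaps within the block are handled by Lemma~\ref{lem:bbm}. Consider next an earlier block \((n-k,x-j)\), and put \(D=\sqrt{k^2+j^2}\geq1\). Its paths are at spatial distance at least \(aD\sqrt\tau\) from those of \((n,x)\), and the time differences are at most \((k+1)(S+1)\tau\). By \eqref{eq:hk2}, the supremum in Lemma~\ref{lem:overlap} is at most
\[
C\tau^{-d/2}(k+1)D^{-d-2}\leq C\tau^{-d/2}D^{-3}\,.
\]
The treated paths of any block, open or not, have total capacity at most \(B\). Hence all earlier blocks together contribute at most
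\[
\frac{CB^2}{N}\sum_{(k,j)\neq(0,0)}(k^2+j^2)^{-3/2}\leq\frac{C'B^2}{N}\,.
\]
The paths treated before the block \((0,0)\) are at time distance at least \(\tau\), so they contribute at most \(CBB_0/N\). Since \(N\to\infty\), the claim follows.
\end{proof}

\subsection{Conclusion of the survival argument}

\begin{proposition}\label{prop:lower}
If \(R>1\), then \(\liminf_{\lambda\downarrow0}\theta(\mu,\lambda)\geq1-1/R\) under the jump rule.
\end{proposition}

\begin{proof}
The limiting branching Brownian motion survives with probability \(1-1/R\). On this event its population grows exponentially, while its diameter grows at most linearly. Run it until a time \(S_0\), and then for one more unit of time without reproduction. By the pigeonhole principle we can choose \(S_0\) such that, with probability at least \(1-1/R-\delta\), some ball of radius \(1/2\) then contains \(K\) particles.

We begin the construction of \(\Pi\) with a preliminary block. Its only seed is the added particle, its paths are cut only at time \(S_0\tau\), and its capacity is capped at a large constant \(B_0\). By Lemma~\ref{lem:bbm} and the proof of Proposition~\ref{prop:open}, with probability at least \(1-1/R-2\delta\) for small \(\lambda\), it produces \(K\) infected particles within distance \(\sqrt\tau\) of some \(z\in\Z^d\) at time \(t_0=(S_0+1)\tau\). We use them as the seeds of the block \((0,0)\).

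Declare each inactive block open with probability \(1-\delta\), independently. By Proposition~\ref{prop:open}, the open blocks dominate independent oriented site percolation with parameter \(1-\delta\). Every block on an open oriented path from \((0,0)\) is active. So if there is an infinite such path, the infection survives. The probability of this percolation event tends to \(1\) as \(\delta\downarrow0\), see \cite{Dur84}.
\end{proof}

\section{Extinction below the threshold}\label{sec:extinction}

In this section we use the contact rule, which dominates the jump rule.

\subsection{The process without reinfection}

Start from \(n\) infected seeds at given sites, together with \(\Pi\). In the \emph{SIR process}, a particle becomes infectious when it first shares a site with an infectious particle. At its next mark it becomes \emph{recovered}, and it stays so forever. A particle is \emph{known} from its infection onwards. We use the filtration generated by the trajectories and marks of the particles since they became known.

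The next lemma is the usual comparison of an epidemic with a branching process, cf.\ \cite{BD95}.

\begin{lemma}\label{lem:sir}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The SIR process can be coupled with \(\cB\) so that its infection forest is a subforest of \(\cB\), with the same birth times and infectious paths.
\item Given the past at a finite stopping time, the positions of the unknown particles form a Poisson field of intensity at most \(\mu\). All particles then continue as independent marked walks.
\end{enumerate}
\end{lemma}

\begin{proof}
We build \(\Pi\) chronologically. At time \(0\), fill the set of particles sitting on a seed \(v\) with the points of \(\Pi_v\), breaking ties by a fixed order.

Suppose that we have reached an infection time \(s\). For \(t>s\), consider the particles whose first meeting with the infectious paths of the currently known particles occurs in \((s,t]\). This set increases with \(t\). Split it according to the path \(\gamma_v\) that is met first, and fill the part of \(v\) with the points of \(\Pi_v\). Stop at the first time when points appear. This is the next infection time.

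The inspected sets are disjoint, so the construction gives \(\Pi\) its correct law. Each point found in the part of \(v\) is a child of \(v\) in \(\cB\), with the same birth time. This proves (i).

For (ii), interrupt the construction at the stopping time. The unknown particles form a Poisson process restricted to the complement of the inspected set. Membership in that set depends only on the trajectory up to the present time, so the Markov property of \(\nu\) gives the claim.
\end{proof}

Suppose that \(R<1\). By \eqref{eq:gf}, there are \(z>1\) and \(q<1\), independent of \(\lambda\), such that \(\EE[z^\xi]\leq qz\). For the SIR process with \(n\) seeds and any integer \(m\), it follows that
\begin{equation}\label{eq:size}
\PP(\text{more than }m\text{ particles are ever infected})\leq\PP(n+\xi_1+\dots+\xi_m>m)\leq z^nq^m\,,
\end{equation}
where the \(\xi_i\) are independent copies of \(\xi\).

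\subsection{Reinfections are rare}

In this subsection \(R>0\) is arbitrary. Define \(\gep,r,\rho\) by
\[
\begin{array}{llll}
\gep=(\log\tau)^{-1/3}\,,&\quad r=\tau/(\log\tau)^2\,,&\quad\rho^2=\tau\,\e^{-\sqrt{\log\tau}}&\qquad\text{if }d=2\,,\\[2pt]
\gep=\tau^{-1/8}\,,&\quad r=\tau^{3/4}\,,&\quad\rho^2=\tau^{1/2}&\qquad\text{if }d\geq3\,.
\end{array}
\]
In both cases,
\begin{equation}\label{eq:eps}
(\mu+\lambda)r\leq C\gep\,,\qquad N\leq C\gep^{-4d}\,.
\end{equation}
The following hitting estimates are proved in Section~\ref{sec:estimates}.

\begin{lemma}\label{lem:hit}
Let \(W\) be a simple random walk of rate \(2\). From any starting point, the probability that \(|W_t|\leq\rho\) for some \(t\in[r,\tau/\gep]\) is at most \(C\gep\). If \(|W_0|>\rho\), the probability that \(W_t=0\) for some \(t\leq\tau/\gep\) is at most \(C\gep\).
\end{lemma}

Let \(\sigma\) be the first time at which, in the SIR process, a recovered particle shares a site with an infectious one. Before \(\sigma\), the SIR process coincides with the true infection.

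\begin{lemma}\label{lem:reinf}
For \(1\leq M\leq\gep^{-1/2}\), and uniformly in the seeds,
\[
\PP\big(\sigma\leq M^2\tau\text{, and at most }M\text{ particles are known at time }\sigma\big)\leq CM^3\gep\,.
\]
\end{lemma}

\begin{proof}
Let \(0=s_0<s_1<\cdots\) consist of \(0\) and the times of infections and recoveries. For \(k\leq2M\), on the event that at most \(M\) particles are known at time \(s_k\), consider the following three events.
\begin{enumerate}[label=(\alph*)]
\item \(s_{k+1}-s_k<r\).
\item Two particles known at time \(s_k\) are within distance \(\rho\) at some time in \([s_k+r,s_k+M^2\tau]\).
\item Two particles known at time \(s_k\), and more than \(\rho\) apart at that time, meet during \([s_k,s_k+M^2\tau]\).
\end{enumerate}
We apply Lemma~\ref{lem:sir}(ii) at time \(s_k\). During a time \(r\), an infectious particle meets on average at most \(2\mu r\) unknown particles, and it recovers with probability at most \(\lambda r\). By \eqref{eq:eps}, (a) has probability at most \(CM\gep\). By Lemma~\ref{lem:hit}, (b) and (c) have probability at most \(CM^2\gep\). The union over \(k\) thus has probability at most \(CM^3\gep\).

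Suppose that none of these events occurs, but that the event in the statement does. Let \(w\) be the recovered particle and \(w'\) the infectious particle that meet at time \(\sigma\). Let \(s_k\) be the later of the recovery time of \(w\) and the infection time of \(w'\), so that \(1\leq k\leq2M\). Since (a) and (b) fail for \(k-1\), the particles known at time \(s_{k-1}\) are pairwise more than \(\rho\) apart at time \(s_k\).

If \(s_k\) is the recovery time of \(w\), then both \(w\) and \(w'\) are among these particles. Otherwise, \(w'\) sits at time \(s_k\) on its infector, which differs from \(w\), and both \(w\) and this infector are among them. In either case \(|w(s_k)-w'(s_k)|>\rho\). So (c) occurs for \(k\), a contradiction.
\end{proof}

For the rest of this section we assume that \(R<1\), and we set
\[
M:=\gep^{-1/10}\,,\qquad\ell_0:=M^3\,.
\]

\begin{proposition}\label{prop:seed}
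Let \(A\geq1\) be an integer. Add one particle to \(\Pi\) at a given space-time point. If \(\lambda\) is small enough, then the probability that an infection path starting from this particle at this point reaches \(\|\cdot\|\)-distance \(\ell_0\) is at most \(\gep^A\).
\end{proposition}

\begin{proof}
We dominate the infection by a process run in stages. In each stage we run the SIR process until it dies out or until time \(\sigma\). In the first case the infection is extinct. In the second case, we declare all known particles infected and take them as the seeds of the next stage. By Lemma~\ref{lem:sir}(ii), we can also add independent healthy particles so as to restore a Poisson field of intensity \(\mu\). Both operations increase the infection.

Choose an integer \(C_1\geq2\) with \(zq^{C_1}\leq\e^{-1}\), and set \(m_j:=C_1^j\lceil\sqrt M\rceil\) and \(k:=2A+2\). For small \(\lambda\) we have \(m_k\leq M\). Call the stage \(j\leq k\) \emph{regular} if its SIR process has the following properties:
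\begin{itemize}
\item it infects at most \(m_j\) particles, seeds included;
\item all infectious periods are shorter than \(M\tau\);
\item each particle moves at most \(M^{3/2}\sqrt\tau\) during the time \(M^2\tau\) that follows its infection in this stage.
\end{itemize}
If the previous stages are regular, then stage \(j\) has at most \(m_{j-1}\) seeds. By \eqref{eq:size} and \eqref{eq:hk}, it is irregular with conditional probability at most \(CM\e^{-c\sqrt M}\).

A regular stage lasts at most \(M^2\tau\). During it, all known particles stay within \(M^{5/2}\sqrt\tau\) of the initial positions of its seeds. So \(k\) regular stages cannot reach distance \(\ell_0\) when \(\lambda\) is small.

By Lemma~\ref{lem:reinf}, the conditional probability that a stage is regular and ends with a reinfection is at most \(CM^3\gep\leq\gep^{1/2}\). The probability in the statement is therefore at most \(\gep^{k/2}+CkM\e^{-c\sqrt M}\), which is less than \(\gep^A\) for small \(\lambda\).
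\end{proof}

\subsection{The renormalization}

Let \(X=(x,t)\in\Z^d\times\R\) and \(\ell\geq\ell_0\). Let \(\cC(X,\ell)\) be the event that \(\Pi\) contains an infection path whose trace starts within \(\|\cdot\|\)-distance \(\ell\) of \(X\) and reaches distance at least \(3\ell\) from \(X\). The path may start from any particle. The probability \(f(\ell)\) of this event does not depend on \(X\).

We first localize the event. The \emph{window} of \(X\) is \([t-\ell\tau,t+3\ell\tau]\), and \(Q_X\) is the set of sites within distance \(4\ell\sqrt\tau\) of \(x\). A particle is \emph{tame} if its trajectory in the window has diameter at most \(\ell\sqrt\tau\). Let \(\omega_X\) be the point process of the restrictions to the window of the particles that lie in \(Q_X\) at time \(t-\ell\tau\).

Let \(\mathcal A_X\) be the event that \(\omega_X\) has at most \(2\mu|Q_X|\) points, that all of them are tame, and that they suffice to realize \(\cC(X,\ell)\).

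Summing \eqref{eq:hk} over starting points shows that a non-tame particle visits \(Q_X\) during the window with probability at most \(CN\ell^d\e^{-c\sqrt\ell}\). If there is no such particle, then all the particles used by a crossing, up to its arrival at distance \(3\ell\), belong to \(\omega_X\). Together with a Poisson tail bound, this gives
\begin{equation}\label{eq:local}
\mathcal A_X\subset\cC(X,\ell)\,,\qquad\PP\big(\cC(X,\ell)\setminus\mathcal A_X\big)\leq CN\ell^d\e^{-c\sqrt\ell}\,.
\end{equation}

The localized events are independent up to a constant factor. No change of density is needed for this. The proof is in Section~\ref{sec:estimates}.

\begin{lemma}\label{lem:quasi}
Let \(X_1,\dots,X_J\) be at pairwise \(\|\cdot\|\)-distance at least \(\Delta\), where \(\Delta\geq20\ell\) and \(N\ell^{2d}\leq\Delta^{d/2}\). Then
\[
\PP\Big(\bigcap_{i=1}^J\mathcal A_{X_i}\Big)\leq C_J\prod_{i=1}^J\PP(\mathcal A_{X_i})\,,
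\]
where \(C_J\) depends only on \(J\) and \(d\).
\end{lemma}

\begin{proposition}\label{prop:renorm}
Let \(b:=80(d+1)+1\) and \(\ell_{k+1}:=\ell_k^{40}\). If \(\lambda\) is small enough, then \(f(\ell_k)\leq\ell_k^{-b}\) for all \(k\geq0\).
\end{proposition}

\begin{proof}
By \eqref{eq:eps}, we have \(N\leq\ell_0^{14d}\) for small \(\lambda\).

\smallskip\noindent\textit{The initial scale.}
Take \(\ell=\ell_0\) and suppose that all particles visiting \(Q_X\) during the window are tame. Extend a crossing backwards along its first particle, until we meet a mark or the beginning of the window. The new starting point is within distance \(2\ell\) of \(X\), so the extended path travels a distance at least \(\ell\).

The mean number of possible starting points of these two kinds is at most \(CN\ell^{d+1}\). By the Mecke formula, each of them acts as one particle added to an independent copy of \(\Pi\). Proposition~\ref{prop:seed} gives
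\[
f(\ell_0)\leq CN\ell_0^{d+1}\gep^A+CN\ell_0^d\e^{-c\sqrt{\ell_0}}\,.
\]
If \(A\) is large in terms of \(d\), this is at most \(\ell_0^{-b}\) for small \(\lambda\).

\smallskip\noindent\textit{The induction step.}
Write \(\ell=\ell_k\), \(\ell'=\ell_{k+1}\) and \(J=80\). Fix a set of at most \(C(\ell')^{d+1}\) points of \(\Z^d\times\R\) that is \(1\)-dense in the ball of radius \(3\ell'\) around \(X\).

Consider a path realizing \(\cC(X,\ell')\). For \(1\leq i\leq J\), stop its trace when it first reaches distance \((1+i/J)\ell'\) from \(X\); the overshoot is at most \(1\). Let \(X_i\) be a point of our set within distance \(1\) of the stopping point. The remainder of the path realizes \(\cC(X_i,\ell)\).

The points \(X_i\) are at pairwise distance at least \(\Delta:=\ell'/(2J)\), and \(N\ell^{2d}\leq\ell^{16d}\leq\Delta^{d/2}\). By \eqref{eq:local}, Lemma~\ref{lem:quasi} and a union bound,
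\[
f(\ell')\leq C\,\ell^{40(b-1)}\Big(f(\ell)^{80}+\ell^{15d}\e^{-c\sqrt\ell}\Big)\,.
\]
If \(f(\ell)\leq\ell^{-b}\), the right-hand side is at most \(C'\ell^{-40b-40}\). This is at most \((\ell')^{-b}\) once \(\ell_0\) is large enough.
\end{proof}

\section{Random walk estimates: proofs of Lemmas~\ref{lem:overlap}, \ref{lem:hit} and \ref{lem:quasi}}\label{sec:estimates}

\subsection{Proof of Lemma~\ref{lem:overlap}}

Let \(p^*\) be the supremum in the statement. Fix a time \(u\) in the domain of \(\gamma\), and put \(x=\gamma(u)\). The probability that a walk started at \((x,u)\) meets \(\gamma'\) at time \(u\) or later equals
\[
\nu\big(w(u)=x\,,\ w\in H(\gamma'|_{[u,\infty)})\big)\,.
\]
Reverse time and apply the strong Markov property at the last meeting with \(\gamma'\). If this meeting takes place at \((y,u')\), the reversed walk is at \(x\) at time \(u\) with probability \(p_{u'-u}(y-x)\leq p^*\). So the probability above is at most \(\nu(H(\gamma'))\,p^*\).

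Now apply the strong Markov property, forwards in time, at the first meeting with \(\gamma\). The particles that meet both paths, and meet \(\gamma\) no later than \(\gamma'\), have \(\nu\)-mass at most \(\nu(H(\gamma))\,\nu(H(\gamma'))\,p^*\). We add the symmetric term and multiply by \(\mu\). \qed

\subsection{Proof of Lemma~\ref{lem:hit}}

Let \(y\geq1\) and \(2y^2\leq s\leq u\). By \eqref{eq:hk}, the mean time spent by \(W\) in the ball of radius \(y\) during \([s,2u]\) is at most \(Cy^d\int_s^{2u}t^{-d/2}\dd t\). From a point of this ball, the local limit theorem shows that the mean time spent in it during the next \(s\) units of time is at least \(cy^d\int_{y^2}^st^{-d/2}\dd t\). By the strong Markov property, uniformly in \(W_0\),
\begin{equation}\label{eq:hit}
\PP\big(|W_t|\leq y\text{ for some }t\in[s,u]\big)\leq
\begin{cases}
C\,\dfrac{\log(2u/s)}{\log(s/y^2)}&\text{if }d=2\,,\\[8pt]
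C\,(y^2/s)^{1/2}&\text{if }d\geq3\,.
\end{cases}
\end{equation}
Take \(u=\tau/\gep\). With \(y=\rho\) and \(s=r\), the right-hand side is \(O(\log\log\tau/\sqrt{\log\tau})\) if \(d=2\), and \(O(\tau^{-1/8})\) if \(d\geq3\). This proves the first claim.

If \(|W_0|>\rho\), then by Doob's inequality \(W\) hits \(0\) before time \(\gep\rho^2\) with probability at most \(C\gep\). For later times we use \eqref{eq:hit} with \(y=1\) and \(s=\gep\rho^2\). The bound is \(O(1/\sqrt{\log\tau})\) if \(d=2\), and \(O(\tau^{-3/16})\) if \(d\geq3\). Both are \(O(\gep)\). \qed

\subsection{Proof of Lemma~\ref{lem:quasi}}

Let \(U_i\) be the set of particles that lie in \(Q_{X_i}\) at the beginning of the \(i\)-th window. Let \(\nu_i\) be the image of \(\nu|_{U_i}\) under restriction to this window, so that \(\omega_{X_i}\) is Poisson with intensity \(\mu\nu_i\). We call its points \emph{pieces}, and we write \(|Q|\) for the common size of the sets \(Q_{X_i}\).

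Tame pieces stay within \(\|\cdot\|\)-distance \(5\ell\) of their \(X_i\). So two tame pieces with different indices are at distance at least \(\Delta/2\). If their windows intersect, they cannot come from the same particle. If their windows are disjoint, then by \eqref{eq:hk2} the transition probability from the end of the earlier piece to the start of the later one is at most
\[
h:=C(\Delta\tau)^{-d/2}\,.
\]
The same bound gives \(\nu(U_i\cap U_j)\leq|Q|^2h\) for \(i\neq j\). Note that
\begin{equation}\label{eq:small}
\mu|Q|^2h\leq CN\ell^{2d}\Delta^{-d/2}\leq C\,.
\end{equation}

For each non-empty \(I\subset\{1,\dots,J\}\), consider the particles that belong to \(U_i\) exactly for \(i\in I\). These form independent Poisson processes as \(I\) varies. Each such particle produces a group of \(|I|\) pieces. By the Markov property, the intensity of groups of tame pieces has density at most \((h/\mu)^{|I|-1}\) with respect to \(\bigotimes_{i\in I}\mu\nu_i\).

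Consider configurations in which all pieces are tame, and let \(n\) be the total number of pieces. On these configurations, the law of \((\omega_{X_1},\dots,\omega_{X_J})\) has a density with respect to the product of its marginals. This density is at most
\[
\exp\Big(\sum_i\mu\nu(U_i)-\mu\nu\Big(\bigcup_iU_i\Big)\Big)\ \sum_{\mathcal P}\ \prod_{G\in\mathcal P}(h/\mu)^{|G|-1}\,,
\]
where \(\mathcal P\) runs over the partitions of the pieces into groups containing at most one piece of each index.

The exponential factor is at most \(\exp(J^2\mu|Q|^2h)\). To bound the sum, order each group by index. A partition is then determined by giving, for every piece, its predecessor in its group if it has one. So the sum is at most \((1+nh/\mu)^n\leq\exp(n^2h/\mu)\).

On \(\bigcap_i\mathcal A_{X_i}\), all pieces are tame and \(n\leq2J\mu|Q|\). The density is therefore at most \(\exp(5J^2\mu|Q|^2h)\) on this event, and \eqref{eq:small} concludes the proof. \qed

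\section{Proof of Theorems~\ref{thm:main} and \ref{thm:R}}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:R}}

Let \(R<1\) and let \(\lambda\) be small. By Proposition~\ref{prop:renorm}, the event \(\bigcap_k\cC((0,0),\ell_k)\) has probability zero for \(\Pi\). The law of \(\Pi\) with one particle added at the origin is absolutely continuous with respect to that of \(\Pi\): by the Mecke formula, its density is the number of particles at the origin at time \(0\), divided by \(\mu\). Survival implies all the events \(\cC((0,0),\ell_k)\) for the enlarged population. Hence \(\theta(\mu,\lambda)=0\), which proves (i).

For (ii), the lower bound is Proposition~\ref{prop:lower}. For the upper bound, fix \(M\geq1\). If the SIR process dies out and \(\sigma=\infty\), then the true infection dies out. Lemmas~\ref{lem:sir} and \ref{lem:reinf} give
\[
\theta(\mu,\lambda)\leq\PP\big(\cB\text{ has more than }M\text{ individuals, or is alive at time }M^2\tau\big)+CM^3\gep\,.
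\]
By Lemma~\ref{lem:bbm}(i), as \(\lambda\downarrow0\) the right-hand side converges to the corresponding probability for a linear birth and death process with rates \(R\) and \(1\). As \(M\to\infty\), this tends to the survival probability \(\max(1-1/R,0)\) of that process. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix \(\eta\in(0,1)\). By Theorem~\ref{thm:R} and monotonicity, for small \(\lambda\) we have
\[
(1-\eta)\lambda g_\lambda\leq\mu_c(\lambda)\leq(1+\eta)\lambda g_\lambda\,.
\]
With \eqref{eq:g}, this gives the asymptotics of \(\mu_c\).

The function \(\lambda\mapsto\lambda g_\lambda=1/\bE|\cR|\) is continuous and increasing, and it vanishes at \(0\). For small \(\mu\), define \(\lambda_\pm\) by \(\mu=(1\mp\eta)\lambda_\pm g_{\lambda_\pm}\). Theorem~\ref{thm:R} gives \(\lambda_-\leq\lambda_c(\mu)\leq\lambda_+\). By \eqref{eq:g}, as \(\mu\downarrow0\),
\[
\lambda_\pm\sim\frac{2\pi\mu}{(1\mp\eta)\log(1/\mu)}\quad(d=2)\,,\qquad\lambda_\pm\sim\frac{2\gamma_d\,\mu}{1\mp\eta}\quad(d\geq3)\,.
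\]
Letting \(\eta\downarrow0\) completes the proof. \qed

\end{document}
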